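\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hh}{\mathbf h}
\newcommand{\vv}{\mathbf v}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title[Cyclic Sieving on $\delta$-semistandard Tableaux]{A Short Proof of Cyclic Sieving on Rectangular $\delta$-semistandard Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a $\delta$-semistandard tableau each letter fills a horizontal or a vertical strip, as prescribed by a string $\delta$. Akhmejanov and Elek proved that promotion on rectangular $\delta$-semistandard tableaux is periodic and exhibits cyclic sieving with a generalized Kostka polynomial. Their proofs use hives and the geometric Satake equivalence. We replace both by linear algebra in Young's orthogonal form for the Hecke algebra. Westbury observed that the long cycle degenerates to promotion of standard tableaux as the Hecke parameter tends to zero. We show that, in the same limit, a product of symmetrizers and antisymmetrizers degenerates to the coordinate projection onto the $\delta$-semistandard tableaux. Traces stay constant along the way, so rotation of invariant tensors counts the fixed points of promotion.
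\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give short proofs of the two main results of Akhmejanov and Elek \cite{AE}. They concern tableaux in which the entries equal to $i$ form a horizontal or a vertical strip, according to the $i$th letter of a string $\delta\in\{\hh,\vv\}^n$. Such a tableau $T$ has a promotion $\partial_\delta(T)$, whose string is the rotation $R(\delta)=(\delta_2,\ldots,\delta_n,\delta_1)$ and whose content is rotated in the same way. The first result is periodicity.

\begin{Thm}[\cite{AE}]\label{thm:periodicity}
If $T$ is a $\delta$-semistandard tableau of rectangular shape, then
\[
\partial_{R^{n-1}(\delta)}\cdots\partial_{R(\delta)}\partial_\delta(T)=T.
\]
\end{Thm}

The second result determines the orbit structure. Let $c$ be a permutation of a finite set $X$ with $c^l=1$, and let $\zeta$ be a primitive $l$th root of unity. Following \cite{RSW}, we say that $(X,c,f(q))$ exhibits the cyclic sieving phenomenon if $c^d$ has exactly $f(\zeta^d)$ fixed points for every $d\geq 0$.

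Let $\mu$ be the rectangle with $m$ rows and $k$ columns, and let $RT_m(\delta,\gamma)$ be the set of $\delta$-semistandard tableaux of shape $\mu$ and content $\gamma=(\gamma_1,\ldots,\gamma_n)$. Let $r\geq 1$ be minimal such that $R^r$ fixes both $\delta$ and $\gamma$, and put $l=n/r$ and $c=\partial_{R^{r-1}(\delta)}\cdots\partial_\delta$. Let $\lambda^i$ be the row $(\gamma_i)$ if $\delta_i=\hh$ and the column $(1^{\gamma_i})$ if $\delta_i=\vv$. We assume that these columns have height at most $m$, since otherwise there are no tableaux, and we read $\vec\lambda=(\lambda^1,\ldots,\lambda^n)$ as a sequence of dominant weights of $\mathfrak{sl}_m$. Write $\lvert\vec\lambda\rvert$ for their sum, $\rho$ for the half-sum of the positive roots, and $K_{\mu,\vec\lambda}(q)$ for the generalized Kostka polynomial \cite{KS,SW} in its cocharge normalization.

\begin{Thm}[\cite{AE}]\label{thm:csp}
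The cyclic sieving phenomenon holds for
\[
\left(RT_m(\delta,\gamma),\ c,\ q^{\langle\lvert\vec\lambda\rvert,\rho\rangle}K_{\mu,\vec\lambda}(q)\right).
\]
\end{Thm}

For standard tableaux Theorem \ref{thm:periodicity} is in \cite{Hai}. Cyclic sieving for standard and semistandard tableaux is due to Rhoades \cite{Rho}, who used Kazhdan--Lusztig and dual canonical bases, and Purbhoo \cite{Pur} reproved the standard case with the Wronski map. Rhoades's results were extended to other groups by Fontaine and Kamnitzer \cite{FK}, using the geometric Satake equivalence, and by Westbury \cite{Wes1}, using Lusztig's based modules. See \cite{FPR} for a recent treatment of periodicity through the cactus group.

The main difficulty in Theorem \ref{thm:csp} is to show that fixed points of promotion are counted, up to sign, by traces of rotation on the invariant space $\Inv(\vec\lambda)=\Inv(V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^n})$. In \cite{AE} this is done by finding a basis that rotation permutes. That requires a mixed Bender--Knuth involution, a case analysis of the octahedron recurrence on hives, the geometric Satake equivalence, and the Goncharov--Shen description of the components of a Satake fiber.

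Our proof needs no such basis. We work in the Euclidean space $E$ whose orthonormal basis is the set of standard tableaux of shape $\mu$. Young's orthogonal form, with a parameter $0<u\leq 1$, gives an explicit orthogonal matrix $P_u$ of finite order, together with a subspace $W_u\subset E$ preserved by a power of $P_u$. At $u=1$ these are rotation and $\Inv(\vec\lambda)$. As $u\to0$ they tend to promotion, up to sign, and to the span of the standardized $\delta$-semistandard tableaux. The trace cannot change in a continuous family of operators of a given finite order, and this gives the fixed-point count. The only results quoted in this argument are the orthogonal form, Schur--Weyl duality and the Pieri rule.

The remaining step, which recognizes the traces as values of $K_{\mu,\vec\lambda}$, is already short, and we keep it as in \cite{FK,Wes1,AE}. Like \cite{AE}, we use the description of $K_{\mu,\vec\lambda}$ as a graded multiplicity in a fusion product \cite{AKS}.

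The definitions are collected in \S2. Theorem \ref{thm:periodicity} is proved in \S3 and Theorem \ref{thm:csp} in \S4. The following example shows how standard tableaux enter.

\begin{Ex}
Take $\delta=(\hh,\vv,\hh,\vv,\hh,\vv)$ and $\gamma=(2,2,2,2,2,2)$, and let $T$ be the tableau on the left, which comes from \cite{AE}. We number its horizontal strips from left to right and its vertical strips from top to bottom. We then apply ordinary promotion twice and merge the entries in consecutive pairs. The result is $\partial_\delta(T)$.
\ytableausetup{boxsize=5mm,centertableaux}
\[
\begin{ytableau}1&1&2&5\\2&3&4&6\\3&4&5&6\end{ytableau}
\ \xrightarrow{\ \std\ }\
\begin{ytableau}1&2&3&10\\4&6&7&11\\5&8&9&12\end{ytableau}
\ \xrightarrow{\ \partial^2\ }\
\begin{ytableau}1&4&5&8\\2&6&7&9\\3&10&11&12\end{ytableau}
\ \xrightarrow{\std^{-1}}\
\begin{ytableau}1&2&3&4\\1&3&4&5\\2&5&6&6\end{ytableau}
\]
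\end{Ex}

\begin{Rem}
The closest earlier work is Westbury's proof \cite{Wes3} of cyclic sieving for rectangular standard tableaux. The idea of interpolating between the long cycle and promotion in a seminormal representation of the Hecke algebra is his. The statements about $P_u$ alone in Proposition \ref{prop:main} are a version of his result, which we reprove with the sign included, and the factorization \eqref{eq:gauge} is adapted from \cite[\S4]{Wes2}. At the end of \cite{Wes3} he asks for a self-contained proof for representations other than the vector representation.

What we add is the passage to symmetric and exterior powers, in Proposition \ref{prop:trace}. It rests on two observations. The rescaled Hecke generators degenerate to projections that record descents. And in an orthonormal basis the projection onto $W_u$ stays bounded, so a dimension count finds its limit.
\end{Rem}

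\section{Definitions and Standardization}

\subsection{$\delta$-semistandard Tableaux}
Diagrams are drawn in English notation. All tableaux have shape $\mu=(k^m)$, and $N=mk$. The next two definitions are those of \cite{AE}.

\begin{Def}
A filling of $\mu$ by $1,\ldots,n$ with weakly increasing rows and columns is \emph{$\delta$-semistandard} if no column repeats an entry $b$ with $\delta_b=\hh$ and no row repeats an entry $b$ with $\delta_b=\vv$. Its \emph{content} $\gamma$ records the number $\gamma_b\geq0$ of entries equal to $b$.
\end{Def}

\subsection{Promotion}\label{sec:promotion}
\begin{Def}
To form the \emph{$\delta$-promotion} $\partial_\delta(T)$, turn the $1$'s of $T$ into dots. They fill an initial segment of the first row or column. Slide them one at a time, starting with the one farthest from the top-left corner. A sliding dot looks at the numerical entries immediately below it and to its right, changes places with the smallest of them, and stops when there are none. If there are two and both equal $b$, it moves down when $\delta_b=\hh$ and right when $\delta_b=\vv$. At the end, turn the dots into $(n+1)$'s and lower all entries by $1$.
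\end{Def}

On standard tableaux there are no ties, and this is ordinary promotion $\partial$. For $1\leq i<N$ the Bender--Knuth involution $t_i$ exchanges $i$ and $i+1$ in a standard tableau, unless their cells are adjacent, in which case it does nothing. We have the classical formula (see \cite{Sta})
\[
\partial=t_{N-1}\cdots t_1.
\]
To see it, regard the entry $i$ as the dot just before $t_i$ is applied, and $i+1$ as the dot just after. The dot stays in its cell until it meets the smaller of its two neighbors, and then it takes that neighbor's place. Since the dot travels from the top-left corner to the bottom-right corner, \emph{exactly $m-1$ of the steps $t_i$ find $i+1$ directly below $i$.}

\subsection{Standardization}
For a standard tableau $S$, let $c_i(S)$ be the column index minus the row index of the cell containing $i$, and let $a_i(S)=c_{i+1}(S)-c_i(S)$. There are two cases. If $i+1$ is strictly right of and weakly above $i$, then $a_i(S)>0$ and $i$ is an \emph{ascent}. If $i+1$ is strictly below and weakly left of $i$, then $a_i(S)<0$ and $i$ is a \emph{descent}. The two cells are adjacent exactly when $a_i(S)=\pm1$.

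Cut $\{1,\ldots,N\}$ into consecutive \emph{blocks} $B_1,\ldots,B_n$ of sizes $\gamma_1,\ldots,\gamma_n$. Let $J_\hh$ be the set of $i$ such that $i$ and $i+1$ lie in a common block $B_b$ with $\delta_b=\hh$. Define $J_\vv$ in the same way, and set
\[
X(\delta,\gamma)=\{S\text{ standard}\mid\text{each $i\in J_\hh$ is an ascent and each $i\in J_\vv$ is a descent}\}.
\]
The \emph{standardization} $\std(T)$ replaces the $b$'s of $T$ by the elements of $B_b$, from left to right if $\delta_b=\hh$ and from top to bottom if $\delta_b=\vv$. A run of ascents is the same thing as a horizontal strip numbered from left to right, and a run of descents is a vertical strip numbered from top to bottom. Hence
\[
\std:RT_m(\delta,\gamma)\longrightarrow X(\delta,\gamma)
\]
is a bijection. Its inverse replaces each element of $B_b$ by $b$.

\section{Proof of Periodicity}

\subsection{Young's Orthogonal Form}
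Let $E$ be the real Euclidean space with an orthonormal basis $\{v_S\}$ indexed by the standard tableaux of shape $\mu$. We view $\partial$ as a permutation matrix on $E$. For $0<u\leq1$ and an integer $a>0$, put $[a]=u^{a-1}+u^{a-3}+\cdots+u^{1-a}$ and $[-a]=-[a]$. Define operators $g_1,\ldots,g_{N-1}$ by
\begin{equation}\label{eq:g}
g_iv_S=\frac{u^a}{[a]}\,v_S+\sqrt{1-\frac1{[a]^2}}\ v_{t_iS},\qquad a=a_i(S).
\end{equation}
The second coefficient vanishes when $t_iS=S$, and otherwise $a_i(t_iS)=-a$. So the $g_i$ are symmetric matrices, and they depend continuously on $u$. We use the following classical construction of the irreducible representations of the Hecke algebra.

\begin{Thm}[Young, Hoefsmit \cite{Hoe}, Wenzl {\cite[\S2]{Wen}}]\label{thm:young}
The $g_i$ act irreducibly on $E\otimes\mathbb C$ and satisfy
\[
(g_i-u)(g_i+u^{-1})=0,\qquad g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\qquad g_ig_j=g_jg_i\quad(\lvert i-j\rvert>1).
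\]
At $u=1$ they represent the transpositions $s_i=(i,i+1)$ in the irreducible representation of $\mathfrak S_N$ labelled by $\mu$.
\end{Thm}

\subsection{The Long Cycle}
Set $P_u=u^{m-k}g_{N-1}\cdots g_1$. Let $\pi_i$ be the orthogonal projection onto the span of those $v_S$ for which $i$ is a descent of $S$.

\begin{Prop}\label{prop:main}
The following hold.
\begin{enumerate}
\item As $u\to0$, we have $-ug_i\to\pi_i$ and $P_u\to(-1)^{m-1}\partial$.
\item For all $0<u\leq 1$, we have $P_u^N=1$, and $P_u^jg_iP_u^{-j}=g_{i'}$ whenever $1\leq i,i'<N$ and $i'\equiv i-j\pmod N$.
\end{enumerate}
\end{Prop}

We first deduce Theorem \ref{thm:periodicity}. Letting $u\to0$ in part (2) gives $\partial^j\pi_i\partial^{-j}=\pi_{i'}$ and, since $(m-1)N$ is even, $\partial^N=1$. This recovers two facts from \cite{Hai,Rho}.

\begin{Cor}\label{cor:descents}
We have $\partial^N=1$. If $1\leq i,i'<N$ and $i'\equiv i-j\pmod N$, then $i$ is a descent of $S$ if and only if $i'$ is a descent of $\partial^jS$.
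\end{Cor}

The next lemma is familiar when all strips have the same orientation; see \cite{Rho,GPPSS,CKRT}.

\begin{Lem}\label{lem:std}
If $T\in RT_m(\delta,\gamma)$, then $\partial_\delta(T)\in RT_m(R(\delta),R(\gamma))$ and $\std(\partial_\delta(T))=\partial^{\gamma_1}\std(T)$.
\end{Lem}
\begin{proof}
Let $S=\std(T)$. For $0\leq j\leq\gamma_1$ let $S_j$ be $\partial^jS$ with $j$ added to every entry. Thus $S_{j+1}$ is obtained from $S_j$ by deleting $j+1$, sliding the hole out, and filling it with $N+j+1$. By Corollary \ref{cor:descents}, each block $B_b$ with $b\geq2$ still runs from left to right in $S_j$ if $\delta_b=\hh$, and from top to bottom if $\delta_b=\vv$.

We claim that, once $j$ dots of $T$ have been slid, the waiting dots occupy the cells of $j+1,\ldots,\gamma_1$ in $S_j$, the $b$'s occupy the cells of $B_b$ for each $b\geq 2$, and the finished dots occupy the cells of the entries greater than $N$. This is true for $j=0$. Assume it for some $j<\gamma_1$ and delete $j+1$ from $S_j$.

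The entries $j+2,\ldots,\gamma_1$ are now the smallest, so the hole first runs along them. It reaches the cell of the next dot and leaves these entries on the other waiting dots. From there the hole and the dot move together. Indeed, the only case to check is that both neighbors lie in one block $B_b$. The lower neighbor is southwest of the right neighbor, so it is the smaller if $\delta_b=\hh$ and the larger if $\delta_b=\vv$, which is the rule for ties. When the dot stops, the rest of the slide moves only entries greater than $N$. This proves the claim.

For $j=\gamma_1$ the claim says that $\partial_\delta(T)$ is obtained from $\partial^{\gamma_1}S$ by replacing each entry by the index of its block for $R(\gamma)$. Rotating $(\delta,\gamma)$ subtracts $\gamma_1$ from $J_\hh$ and $J_\vv$ modulo $N$, so $\partial^{\gamma_1}S\in X(R(\delta),R(\gamma))$ by Corollary \ref{cor:descents}. Both assertions follow.
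\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodicity}]
By Lemma \ref{lem:std}, standardization turns $\partial_{R^{n-1}(\delta)}\cdots\partial_\delta$ into $\partial^{\gamma_1+\cdots+\gamma_n}=\partial^N$, which is the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
(1) As $u\to0$ we have $[a]\sim\operatorname{sgn}(a)\,u^{1-\lvert a\rvert}$. Hence $-u^{a+1}/[a]$ tends to $0$ if $a>0$ and to $1$ if $a<0$. The off-diagonal entries of $g_i$ are bounded, so $-ug_i\to\pi_i$.

Next define $D_iv_S=u^{c_i(S)}v_S$ and
\[
\tau_iv_S=\frac1{[a]}\,v_S+\sqrt{1-\frac1{[a]^2}}\ v_{t_iS},\qquad a=a_i(S).
\]
The matrix $\tau_i$ is orthogonal, because its blocks are $(\pm1)$ and $\left(\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}\right)$ with $x^2+y^2=1$. Since $c_{i+1}(t_iS)=c_i(S)$ whenever $t_iS\neq S$, comparison with \eqref{eq:g} gives
\begin{equation}\label{eq:gauge}
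g_i=D_{i+1}\tau_iD_i^{-1}.
\end{equation}
In a rectangle the entries $1$ and $N$ always occupy the same two corners, so $D_1=1$ and $D_N=u^{k-m}$. The product defining $P_u$ therefore telescopes to
\[
P_u=\tau_{N-1}\cdots\tau_1.
\]
In particular $P_u$ is orthogonal. As $u\to0$, the vector $\tau_iv_S$ tends to $-v_{t_iS}$ if $i+1$ is directly below $i$, and to $v_{t_iS}$ otherwise. By \S\ref{sec:promotion} we get $P_u\to(-1)^{m-1}\partial$.

(2) We may assume $N\geq2$. The braid relations give $P_ug_{i+1}=g_iP_u$ for $1\leq i\leq N-2$. This proves the conjugation formula for $j=i-i'$, and the general case will follow from $P_u^N=1$. Moving every $P_u$ to the left, we find
\[
(P_ug_1)^{N-1}=P_u^{N-1}g_{N-1}\cdots g_1=u^{k-m}P_u^N.
\]
So $P_u^N$ commutes with $P_ug_1$ as well as with $P_u$, hence with $g_1$ and its conjugates $g_i$. (This is the usual proof that the full twist is central in the braid group.) By Schur's lemma $P_u^N$ is a scalar, and being real orthogonal it is $\pm1$. It is continuous in $u$, and $P_1$ represents an $N$-cycle. Hence $P_u^N=1$.
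\end{proof}

\section{Proof of Cyclic Sieving}

\subsection{Rotation of Invariant Tensors}
Write $X=X(\delta,\gamma)$ and $p=\gamma_1+\cdots+\gamma_r=N/l$. By Lemma \ref{lem:std}, standardization identifies the action of $c$ on $RT_m(\delta,\gamma)$ with that of $\partial^p$ on $X$. Put $\chi_i=u$ for $i\in J_\hh$ and $\chi_i=-u^{-1}$ for $i\in J_\vv$, and let
\[
W_u=\{v\in E\mid g_iv=\chi_iv\text{ for all }i\in J_\hh\cup J_\vv\}.
\]
The sets $J_\hh$ and $J_\vv$ are stable under translation by $p$ modulo $N$. So $P_u^p$ preserves $W_u$, by Proposition \ref{prop:main}(2).

Let $R^r$ also denote the operator on $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^n}$ that moves the first $r$ factors to the end. It preserves the space $\Inv(\vec\lambda)$ of $\mathfrak{sl}_m$-invariants.

\begin{Lem}\label{lem:one}
There is an isomorphism $W_1\otimes\mathbb C\cong\Inv(\vec\lambda)$ that carries $P_1^p$ to $R^r$. Moreover $\dim W_1=\lvert X\rvert$.
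\end{Lem}
\begin{proof}
At $u=1$, Schur--Weyl duality identifies $E\otimes\mathbb C$ with the $\mathfrak{sl}_m$-invariants in $(\mathbb C^m)^{\otimes N}$. Here $g_i$ exchanges the factors $i$ and $i+1$, so $P_1$ moves the first factor to the end. The tensors that are symmetric in each $\hh$-block and alternating in each $\vv$-block form $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^n}$. This gives the isomorphism. By the Pieri rule $\dim\Inv(\vec\lambda)=\lvert RT_m(\delta,\gamma)\rvert$.
\end{proof}

The following is the key step.

\begin{Prop}\label{prop:trace}
For all $d\geq0$,
\[
\tr\big(R^{rd}\mid\Inv(\vec\lambda)\big)=(-1)^{(m-1)pd}\,\big\lvert RT_m(\delta,\gamma)^{c^d}\big\rvert.
\]
\end{Prop}
\begin{proof}
Let $\Pi_u$ be the orthogonal projection of $E$ onto $W_u$. It is continuous for $0<u\leq1$, because it is given by the usual formula for a Hecke symmetrizer,
\[
\Pi_u=\frac{\sum_w\chi_wg_w}{\sum_w\chi_w^2}.
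\]
Here $w$ runs over the permutations that preserve every block, and $g_w$ and $\chi_w$ are the products of the $g_i$ and of the $\chi_i$ along a reduced word for $w$. To check the formula, note that the right side fixes $W_u$ pointwise, and that it is symmetric because $g_{w^{-1}}$ is the transpose of $g_w$. For $i\in J_\hh\cup J_\vv$, pairing $w$ with $s_iw$ shows that it has $1+\chi_ig_i$ as a left factor. Since $(g_i-\chi_i)(1+\chi_ig_i)=0$, its image lies in $W_u$, as required.

Now $\tr(P_u^{pd}\Pi_u)$ is the trace of $P_u^{pd}$ on $W_u$, so it is a sum of at most $\dim E$ roots of unity of order dividing $N$. It is continuous in $u$ and takes finitely many values, so it is constant. By Lemma \ref{lem:one},
\begin{equation}\label{eq:constant}
\tr(P_u^{pd}\Pi_u)=\tr\big(R^{rd}\mid\Inv(\vec\lambda)\big)\qquad(0<u\leq1).
\end{equation}
The case $d=0$ shows that every $\Pi_u$ has rank $\lvert X\rvert$.

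The orthogonal projections of rank $\lvert X\rvert$ form a compact set, so along some sequence $u\to0$ the $\Pi_u$ converge to such a projection $\Pi_0$. Passing to the limit in $-ug_i\Pi_u=-u\chi_i\Pi_u$ gives
\[
\pi_i\Pi_0=0\quad(i\in J_\hh),\qquad\pi_i\Pi_0=\Pi_0\quad(i\in J_\vv).
\]
These equations say that the image of $\Pi_0$ lies in the span of $\{v_S\mid S\in X\}$. The dimensions agree, so $\Pi_0$ is the projection onto this span. Hence the left side of \eqref{eq:constant} tends to $(-1)^{(m-1)pd}\tr(\partial^{pd}\Pi_0)$, and $\tr(\partial^{pd}\Pi_0)$ is the number of $S\in X$ fixed by $\partial^{pd}$.
\end{proof}

\subsection{Traces Via the Fusion Product}
The argument of this subsection is taken from \cite[\S4.2]{FK}, \cite[\S8.3]{Wes1} and \cite[\S4.2]{AE}. We include it to make the proof complete.

Choose distinct complex numbers $z_1,\ldots,z_n$. The current algebra $\mathfrak{sl}_m[t]$ acts on $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^n}$ by letting $xt^e$ act as $\sum_jz_j^e\,x^{(j)}$, where $x^{(j)}$ is $x$ acting in the $j$th factor. Let $v_+$ be a tensor product of highest weight vectors, and let $U_e$ be the part of $U(\mathfrak{sl}_m[t])$ of degree $e$ in $t$. Put $F_e=(U_0+\cdots+U_e)v_+$ and $F_{-1}=0$. The associated graded space of this filtration is the \emph{fusion product}. The following is the description of $K_{\mu,\vec\lambda}$ that is used in \cite{AE}.

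\begin{Thm}[\cite{FL}, {\cite[\S5]{AKS}}]\label{thm:fusion}
For any distinct $z_1,\ldots,z_n$, the $\mathfrak{sl}_m$-submodules $F_e$ exhaust the tensor product, and
\[
K_{\mu,\vec\lambda}(q)=\sum_{e\geq0}q^e\dim\Inv(F_e/F_{e-1}).
\]
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm:csp}]
Take $z_j=j$ for $1\leq j\leq r$, and $z_{j+r}=\zeta z_j$. These $n$ numbers are distinct. The operator $R^r$ fixes $v_+$ and satisfies $R^r(xt^e)R^{-r}=\zeta^e\,xt^e$. It therefore preserves the filtration and acts on $F_e/F_{e-1}$ as the scalar $\zeta^e$. Since taking invariants is exact, the trace of $R^{rd}$ on $\Inv(\vec\lambda)$ is $K_{\mu,\vec\lambda}(\zeta^d)$. Proposition \ref{prop:trace} now gives
\[
\big\lvert RT_m(\delta,\gamma)^{c^d}\big\rvert=(-1)^{(m-1)pd}K_{\mu,\vec\lambda}(\zeta^d).
\]

It remains to show that $\zeta^\kappa=(-1)^{(m-1)p}$, where $\kappa=\langle\lvert\vec\lambda\rvert,\rho\rangle$. We have $\kappa=lM/2$ with $M=\langle\lambda^1+\cdots+\lambda^r,2\rho\rangle$. Since $2\rho=(m-1,m-3,\ldots,1-m)$, the integer $M$ has the parity of $(m-1)p$. If $M$ is even, then $\zeta^\kappa=1$. If $M$ is odd, then $l$ is even, because $lM\equiv(m-1)mk\equiv0\pmod2$. In that case $\zeta^\kappa=(\zeta^{l/2})^M=-1$.
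\end{proof}

\subsection{Example Computation with the Orthogonal Form}
Let $\mu=(3,3)$, $\delta=(\hh,\vv,\hh,\vv)$ and $\gamma=(2,1,2,1)$. Then $r=l=2$, $p=3$, $J_\hh=\{1,4\}$ and $J_\vv=\emptyset$. The equation $g_1v=uv$ confines $v$ to the span of the basis vectors for
\[
A=\begin{ytableau}1&2&3\\4&5&6\end{ytableau}\qquad
B=\begin{ytableau}1&2&5\\3&4&6\end{ytableau}\qquad
C=\begin{ytableau}1&2&4\\3&5&6\end{ytableau}
\]
and $X=\{A,B\}$. Solving $g_4v=uv$ with \eqref{eq:g}, we find that $W_u$ is spanned by $v_A$ and $v_B+[3]^{-1/2}v_C$. As $u\to0$ the coefficient of $v_C$ disappears, and $W_u$ tends to the span of $v_A$ and $v_B$.

Both $A$ and $B$ are fixed by $\partial^3$, so Proposition \ref{prop:trace} says that $R^2$ has trace $-2$ on $\Inv(\vec\lambda)$. This agrees with the value of $K_{\mu,\vec\lambda}(q)=q^3+q^5$ at $q=-1$. Here $\kappa=3$, and the sieving polynomial is $q^6+q^8$.

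\end{document}
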